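\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Ptop}{P_{\rm top}}

\title{Computability of the residual entropy without pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burr and Wolf proved that the residual entropy of a continuous potential on a
subshift of finite type is upper semi-computable but not computable, and that it
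is continuous exactly where it vanishes. In this paper, we give a short proof of
their theorem that uses no thermodynamic formalism. We approximate the residual
entropy from above by the largest block entropy of a nearly maximizing measure.
Splitting a weighted graph into cycles turns each approximation into a finite
search, and the same splitting produces the discontinuities. Transitivity is not
needed.
\end{abstract}

\keywords{Residual entropy, maximizing measures, subshifts of finite type, computability}
\subjclass[2020]{Primary 37D35, 03D78; Secondary 37B10}
\maketitle

\section{Introduction}

\subsection{Motivation}
The residual entropy measures the disorder that a system retains at zero
temperature. Since a computer sees a potential only up to a small error, one may
ask what can be certified about this invariant from approximate data. For
subshifts of finite type (SFTs), Burr and Wolf \cite{BW} found the answer:
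arbitrarily good upper bounds can be certified, while positive lower bounds
cannot.

The proof in \cite{BW} lowers the temperature. It starts from the computability
of the topological pressure $\Ptop$, see \cite{Sp}, and estimates the entropies of
equilibrium states by difference quotients, with a convexity argument to handle
phase transitions. The discontinuities are obtained from the classification of
locally constant potentials by Wolf and Yang \cite{WY}. Later, Hedges and Pavlov
\cite{HP} showed, for subshifts over amenable groups, that computability of the
pressure implies upper semi-computability of the residual entropy. The quickest
way we know to pass from one to the other is the folklore formula
\begin{equation}\label{eq:asymptote}
h_{\infty,\phi}=\inf_{\beta>0}\big(\Ptop(\beta\phi)-\beta b_\phi\big),
\end{equation}
in the notation introduced below, see \cite[Section 6]{CKQ}. Although
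Equation \eqref{eq:asymptote} avoids phase transitions, a proof based on it still
needs an algorithm for the pressure, the variational principle to relate that
algorithm to invariant measures, and a further argument for the discontinuities.

In this paper, we remove the pressure from the proof. One elementary lemma about
cycles in a finite graph supplies both the algorithm and the discontinuities.
Apart from this lemma, the only facts from ergodic theory that we use are the
compactness of the space of invariant measures and the description of entropy as
a decreasing limit of normalized block entropies.

The lemma is classical. It goes back at least to Ziemian \cite{Z}, and versions
appear in \cite{BZ,CGHU,GKLS}. In \cite{BW}, a version for the integral of a
single potential is used to compute $b_\phi$. Our observation is that, when
applied to all cylinders of a given length at once, the lemma also does the work
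of the pressure. Closest in spirit is the paper of Gayral and Hoyrup \cite{GH},
who show by general methods of computable analysis that the set of maximizing
measures can be effectively approximated from the outside. We use an explicit
approximation of this kind and maximize block entropies over it. Our argument is
one-dimensional, and it does not recover the results of \cite{HP} for other
groups.

\subsection{Statement of results}
Let $f:X\to X$ be a one-sided SFT, and let $\cM$ be its space of invariant Borel
probability measures, which is convex, weak$^\ast$ compact, and metrizable. We
write $h_\mu(f)$ for the entropy of $\mu\in\cM$ and, as in \cite{BW}, we take
$\htop(f)=\sup_{\mu\in\cM}h_\mu(f)$ as the definition of the topological entropy.
The space $C(X,\bR)$ of potentials carries the supremum norm. For
$\phi\in C(X,\bR)$, we put $\mu(\phi)=\int\phi\,d\mu$ and
$$
b_\phi=\max_{\mu\in\cM}\mu(\phi),\qquad
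\cM_{\max}(\phi)=\{\mu\in\cM:\mu(\phi)=b_\phi\}.
$$
The elements of $\cM_{\max}(\phi)$ are the {\em maximizing measures} of $\phi$,
and the {\em residual entropy} of $\phi$ is
$$
h_{\infty,\phi}=\sup\{h_\mu(f):\mu\in\cM_{\max}(\phi)\}.
$$
We prove the following statement, which is Theorem A of \cite{BW} without the
hypothesis of transitivity. The notions from computability theory are recalled in
Section \ref{sec:comp}.

\begin{thmA}
Let $f:X\to X$ be an SFT with $\htop(f)>0$. Then, the map
$\phi\mapsto h_{\infty,\phi}$ on $C(X,\bR)$ is
\begin{enumerate}[(a)]
\item upper semi-computable;
\item continuous at $\phi_0$ if and only if $h_{\infty,\phi_0}=0$; and
\item not computable.
\end{enumerate}
\end{thmA}

We also recover the pointwise statement that accompanies the theorem in
\cite{BW}. The further results of that paper, on zero-temperature measures of
locally constant potentials, are not treated here.

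\begin{corollary}\label{cor:point}
The potentials at which $\phi\mapsto h_{\infty,\phi}$ is computable are exactly
those with zero residual entropy.
\end{corollary}

The following example suggests how an algorithm should proceed.

\begin{example}
On $X=\{0,1\}^\bN$, let $\phi(x)=\alpha x_1$. For $\alpha=0$, every invariant
measure is maximizing, and $h_{\infty,\phi}=\log 2$. For $\alpha\neq0$, the only
maximizing measure sits on a fixed point, and $h_{\infty,\phi}=0$.
\end{example}

Thus, it is not enough to approximate $\phi$ by a locally constant potential
$\psi$ and to consider the maximizing measures of $\psi$. Instead, we keep every
measure that is maximizing for $\psi$ up to twice the approximation error, and we
output the largest normalized block entropy among them.

\subsection{Outline of paper}
Section \ref{sec:2} fixes the notation and proves the lemma on cycles. Section
\ref{sec:3} contains the proofs of Theorem A and Corollary \ref{cor:point}.

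\section{Settings and Generalities}\label{sec:2}

\subsection{Shift maps}
Let $A$ be a $d\times d$ matrix with entries in $\{0,1\}$, and let
$$
X=\left\{x\in\{0,\dots,d-1\}^\bN: A_{x_i,x_{i+1}}=1\text{ for all }i\ge1\right\},
\qquad f(x)_i=x_{i+1}.
$$
After discarding symbols that do not occur, we may assume that $A$ has no zero
row. A {\em segment} of length $k$ is a word $\tau=\tau_1\cdots\tau_k$ with
$A_{\tau_i,\tau_{i+1}}=1$ for $1\le i<k$. Its {\em cylinder} $\cC(\tau)$ is the
nonempty open and closed set of points of $X$ that begin with $\tau$.

A point $x$ of period $p$ gives the {\em periodic point measure}
$\mu_x=\frac1p\sum_{i=0}^{p-1}\delta_{f^i(x)}$. We denote by $\cP_k$ the finite
set of these measures with $p\le d^k$. From $A$ and $k$, one can list $\cP_k$ and
calculate the rational numbers $\mu_x(\cC(\tau))$ by counting occurrences of
$\tau$ along one period of $x$.

\subsection{Entropy}
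Let $\eta(s)=-s\log s$, with $\eta(0)=0$. The {\em block entropy} of length $k$ is
the continuous function on $\cM$ given by
$$
H_k(\mu)=\sum_{|\tau|=k}\eta\big(\mu(\cC(\tau))\big).
$$
We use the following textbook fact, see \cite[Theorems 4.10 and 4.18]{Wal}: for
every $\mu\in\cM$,
\begin{equation}\label{eq:entropy}
\text{the sequence }\tfrac1kH_k(\mu)\text{ is nonincreasing and converges to }h_\mu(f).
\end{equation}
Moreover, integrating the bound $|\eta'(s)|=|1+\log s|\le s^{-1/2}$ on $(0,1]$
yields
\begin{equation}\label{eq:modulus}
|\eta(s)-\eta(s')|\le2\sqrt{|s-s'|}\qquad\text{for all }s,s'\in[0,1].
\end{equation}

\subsection{Locally constant potentials}
We write $LC_k(X,\bR)$ for the potentials that depend only on the first $k$
symbols, and $LC_k(X,\bQ)$ for those among them with rational values. By uniform
continuity, $\bigcup_kLC_k(X,\bQ)$ is dense in $C(X,\bR)$. The next lemma is the
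classical one mentioned in the introduction, and we include its usual proof.

\begin{lemma}\label{lem:cycles}
Let $k\geq2$. Every $\mu\in\cM$ agrees, on all cylinders of length $k$, with a
convex combination of measures in $\cP_k$. In particular, every
$\psi\in LC_k(X,\bR)$ has a maximizing measure in $\cP_k$.
\end{lemma}

\begin{proof}
Consider the directed graph whose vertices are the segments of length $k-1$, and
in which each segment $\tau$ of length $k$ is an edge from
$\tau_1\cdots\tau_{k-1}$ to $\tau_2\cdots\tau_k$. We call a nonnegative weight on
the edges {\em balanced} if, at each vertex, the incoming and outgoing weights
have the same sum. By invariance, every $\mu\in\cM$ defines a balanced weight
$\tau\mapsto\mu(\cC(\tau))$ of total mass one. A simple cycle has length
$p\le d^k$, and the first symbols of its edges, repeated forever, spell a periodic
point $x\in X$. The measure $\mu_x\in\cP_k$ gives weight $1/p$ to each edge of the
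cycle and weight zero to all other edges.

For a nonzero balanced weight, each edge of positive weight is followed by another
one. Walking along such edges until a vertex repeats, we find a simple cycle whose
edges all have positive weight. We subtract the largest multiple of the weight of
the corresponding $\mu_x$ that leaves all weights nonnegative. The result is
balanced and has fewer edges of positive weight. By induction, the weight of $\mu$
is a nonnegative combination of weights of measures in $\cP_k$. Comparing total
masses shows that the coefficients add up to one.

Finally, $\mu(\psi)$ is then a convex combination of the numbers $\nu(\psi)$ with
$\nu\in\cP_k$, so it does not exceed the largest of them.
\end{proof}

\subsection{Basics from computability theory}\label{sec:comp}
An {\em oracle} for $\phi\in C(X,\bR)$ answers the query $n\in\bN$ with an integer
$k_n$ and the table of values of some $\psi_n\in LC_{k_n}(X,\bQ)$ such that
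$\|\phi-\psi_n\|_\infty<2^{-n}$. Since $k_n$ can be increased at will, we always
assume that $k_n>n$.

One may instead present $\phi$ by a procedure that reads symbols of $x\in X$ and
returns $\phi(x)$ with error less than $2^{-n}$, as in \cite{BW}. The two
presentations are equivalent. A table clearly gives such a procedure. Conversely,
for $k=1,2,\dots$, we run the procedure on all segments of length $k$, and we abort
any run that asks for a later symbol. By the compactness of $X$, there is a $k$
for which no run is aborted, and the outputs then form the table of $\psi_n$.

\begin{definition}
Let $g:C(X,\bR)\to\bR$. We consider Turing machines that, given $n\in\bN$ and an
oracle for a potential, output a rational number $q_n$.
\begin{enumerate}[(a)]
\item The function $g$ is {\em computable} if some machine achieves
$|q_n-g(\phi)|<2^{-n}$ for every $n$, every $\phi$, and every oracle for $\phi$.
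\item It is {\em upper semi-computable} if some machine produces, for every $\phi$
and every oracle for $\phi$, a nonincreasing sequence $(q_n)_n$ with limit
$g(\phi)$.
\item It is {\em computable at $\phi_0$} if some machine, for every $n$ and every
oracle for $\phi_0$, achieves $|q_n-g(\phi)|<2^{-n}$ for all $\phi$ that have an
oracle with the same answers up to the largest query made.
\end{enumerate}
\end{definition}

If $\ell$ is the largest query, then the potentials $\phi$ in (c) are those with
$\|\phi-\psi_m\|_\infty<2^{-m}$ for all $m\le\ell$, and they form an open
neighborhood of $\phi_0$. Hence, computability at $\phi_0$ implies continuity at
$\phi_0$. A computable function is computable at every point, so it is continuous.

\section{Upper semi-computability of the residual entropy}\label{sec:3}

Let $\phi\in C(X,\bR)$ be given by an oracle $(k_n,\psi_n)_n$. We define
$$
K_n=\left\{\mu\in\cM:\mu(\psi_n)\ge b_{\psi_n}-2^{1-n}\right\}
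\quad\text{and}\quad
u_n=\max_{\mu\in K_n}\frac{H_{k_n}(\mu)}{k_n}.
$$
The maximum exists because $K_n$ is nonempty and compact. We first show that the
numbers $u_n$ approximate the residual entropy from above, and then that they can
be computed.

\begin{proposition}\label{prop:limit}
We have $h_{\infty,\phi'}\le u_n$ for every $\phi'\in C(X,\bR)$ with
$\|\phi'-\psi_n\|_\infty<2^{-n}$, and in particular for $\phi'=\phi$. Moreover,
$\lim_{n\to\infty}u_n=h_{\infty,\phi}$.
\end{proposition}

\begin{proof}
Replacing $\psi_n$ by $\phi'$ changes each integral, and hence the maximal
integral, by at most $2^{-n}$. Therefore,
\begin{equation}\label{eq:sandwich}
\cM_{\max}(\phi')\subset K_n\subset\left\{\mu\in\cM:\mu(\phi')\ge b_{\phi'}-2^{2-n}\right\}.
\end{equation}
The first inclusion and \eqref{eq:entropy} give $h_{\infty,\phi'}\le u_n$.

It remains to bound $u=\limsup_nu_n$ by $h_{\infty,\phi}$. Let $\mu_n\in K_n$
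attain $u_n$, and pass to a subsequence along which $u_n\to u$ and
$\mu_n\to\mu\in\cM$. The second inclusion in \eqref{eq:sandwich}, with
$\phi'=\phi$, shows that $\mu\in\cM_{\max}(\phi)$. For fixed $j$ and all $n\ge j$,
we have $k_n>j$, so $u_n\le H_j(\mu_n)/j$ by \eqref{eq:entropy}. As $H_j$ is
continuous, $u\le H_j(\mu)/j$. Letting $j\to\infty$, we obtain
$u\le h_\mu(f)\le h_{\infty,\phi}$.
\end{proof}

\begin{proposition}\label{prop:compute}
There is a Turing machine that, given $n$, $k_n$, and $\psi_n$, outputs a rational
number $v_n$ with $u_n\le v_n\le u_n+2^{2-n}$.
\end{proposition}

\begin{proof}
Write $k=k_n$, and list $\cP_k=\{\nu_1,\dots,\nu_r\}$ so that $\nu_1(\psi_n)$ is
the largest of the rational numbers $\nu_i(\psi_n)$. By Lemma \ref{lem:cycles},
$\nu_1(\psi_n)=b_{\psi_n}$. Both $H_k(\mu)$ and membership in $K_n$ depend only on
the values of $\mu$ on cylinders of length $k$. Hence, by the same lemma, $u_n$ is
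attained at a convex combination $\nu=\sum_it_i\nu_i\in K_n$.

Let $N=4^{n+1}d^{2k}r$, and let $F$ be the finite set of convex combinations of
$\nu_1,\dots,\nu_r$ that lie in $K_n$ and whose coefficients are multiples of
$1/N$. The machine can list $F$, since membership in $K_n$ is an inequality
between known rational numbers. Now round $t_2,\dots,t_r$ down to multiples of
$1/N$, and add the removed mass to $t_1$. This does not decrease the integral of
$\psi_n$, so the resulting measure $\nu'$ lies in $F$. The measure of each
cylinder changes by at most $r/N$, so \eqref{eq:modulus} gives
$$
|H_k(\nu)-H_k(\nu')|\le2d^k\sqrt{r/N}=2^{-n}.
$$
Thus, $\max_FH_k/k$ lies in $[u_n-2^{-n},u_n]$. This is a maximum of finitely many
entropies of explicit rational vectors, divided by $k$. The machine evaluates it
with error at most $2^{-n}$ and adds $2^{1-n}$.
\end{proof}

The discontinuities come from the next proposition. Its conclusion is known, see
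\cite{Br,WY}, and subtracting the distance to an orbit is a standard device in
ergodic optimization, see \cite{Je}.

\begin{proposition}\label{prop:dense}
The potentials with zero residual entropy are dense in $C(X,\bR)$.
\end{proposition}

\begin{proof}
It suffices to approximate a locally constant potential $\psi$. By Lemma
\ref{lem:cycles}, $\psi$ has a maximizing measure $\mu_x$ with $x$ of some period
$p$. Let $\rho\in C(X,\bR)$ be the distance to the orbit of $x$ in any compatible
metric, and let $\epsilon>0$. For every $\mu\in\cM$,
$$
\mu(\psi-\epsilon\rho)\le b_\psi-\epsilon\mu(\rho)\le b_\psi=\mu_x(\psi-\epsilon\rho).
$$
Hence, each maximizing measure $\mu$ of $\psi-\epsilon\rho$ satisfies
$\mu(\rho)=0$, that is, it is carried by the orbit of $x$. Then
$H_j(\mu)\le\log p$ for all $j$, so $h_\mu(f)=0$. Thus,
$h_{\infty,\psi-\epsilon\rho}=0$, and $\psi-\epsilon\rho\to\psi$ as
$\epsilon\to0$.
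\end{proof}

\begin{proof}[Proof of Theorem A]
(a) On input $n$, output $q_n=\min\{v_1,\dots,v_n\}$. By Propositions
\ref{prop:limit} and \ref{prop:compute}, the numbers $v_n$ are upper bounds for
$h_{\infty,\phi}$ and converge to it. Hence, $(q_n)_n$ is nonincreasing with limit
$h_{\infty,\phi}$.

(b) Suppose that $h_{\infty,\phi_0}=0$, and fix an oracle for $\phi_0$. By
Proposition \ref{prop:limit}, we have $u_n\to0$, and
$0\le h_{\infty,\phi}\le u_n$ on the open ball of radius $2^{-n}$ around $\psi_n$,
which contains $\phi_0$. This proves continuity at $\phi_0$. Conversely, if the
residual entropy is continuous at $\phi_0$, then it vanishes there by Proposition
\ref{prop:dense}.

(c) Every invariant measure is maximizing for the zero potential, so
$h_{\infty,0}=\htop(f)>0$. By (b), the residual entropy is discontinuous at $0$,
and therefore it is not computable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
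Computability at $\phi_0$ implies continuity at $\phi_0$, and thus
$h_{\infty,\phi_0}=0$ by Theorem A(b). Conversely, suppose that
$h_{\infty,\phi_0}=0$. On input $n$, compute $v_1,v_2,\dots$ until some
$v_m<2^{-n}$, and output $v_m$. The search stops because $v_m\to0$. Any $\phi$
that is consistent with the answers of the oracle satisfies
$\|\phi-\psi_m\|_\infty<2^{-m}$, so Propositions \ref{prop:limit} and
\ref{prop:compute} give $0\le h_{\infty,\phi}\le v_m<2^{-n}$.
\end{proof}

\end{document}
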